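\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\tH}{\widetilde H}

\begin{document}

\title[Torsion and the wedge-of-spheres threshold]
{Torsion and the wedge-of-spheres threshold in the multiparameter random simplicial complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{multiparameter random simplicial complex, homotopy type, torsion, Poisson limit, lower bound theorem.}

\begin{abstract}
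We study the integral homology and the homotopy type of the multiparameter random simplicial complex with probabilities $p_i=n^{-\alpha_i}$. For positive exponents and critical dimension $k\ge3$, we give an explicit affine function $\theta_k$ of the exponents such that, with high probability, the complex is homotopy equivalent to a wedge of spheres if $\theta_k<0$ and is not if $\theta_k>0$. In every dimension $m\ge k$ we find the exact threshold for torsion in $H_m$, with a Poisson limit at the threshold and a law of large numbers beyond it. These results rest on a new lower bound theorem: among all simplicial complexes with torsion in $H_m$, one triangulation of a suspended projective plane minimizes all face numbers at once.
\end{abstract}

\maketitle

\section{Introduction}

We ask when a large random simplicial complex is determined, up to homotopy, by its Betti numbers. Our model is the \emph{multiparameter random simplicial complex} $X([n],\mathbf p)$ of Costa and Farber \cite{CF1,CF3}. Each subset of $[n]=\{1,\dots,n\}$ with $i+1\ge2$ elements is declared open with probability $p_i$, independently. The faces are the sets all of whose subsets with at least two elements are open. Random clique complexes \cite{Ka09} and Linial--Meshulam complexes \cite{LM,MW} are special cases.

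One Betti number of this complex, in the \emph{critical dimension} $k$, is much larger than the others \cite{CF3}. Kahle \cite{Ka14} conjectured that for $k\ge3$ the random clique complex is homotopy equivalent to a wedge of $k$-spheres; see Malen \cite{Ma} and Mehta \cite{Meh} for work in this direction. Costa and Farber suggested the same picture for generic parameters in their model (see the introduction of \cite{CF1}). Fowler \cite{Fo} proved that rational homology does vanish below the critical dimension, but found that it can be present above it. The Betti numbers are now well understood. Limit theorems were proved by Owada, Samorodnitsky and Thoppe \cite{OST} in the critical dimension, and by Owada and Samorodnitsky \cite{OS} in higher dimensions. One may still hope that the complex is a wedge of spheres of several dimensions, in which case the Betti numbers would describe it completely. Kogan \cite{Ko24} showed that this fails for some parameters, by exhibiting nontrivial Steenrod operations; he also proved a collapsibility theorem for the model \cite{Ko26}. To our knowledge, neither the region where the complex is a wedge of spheres nor the threshold for torsion has been determined.

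We determine both. For positive exponents, torsion in $H_m$, $m\ge k$, appears across one explicit hyperplane in the parameter space. On the hyperplane the torsion subgroup is an elementary abelian $2$-group of Poisson rank. Beyond it, the logarithm of its order obeys a law of large numbers. For $k\ge3$, the hyperplane for $m=k$ is exactly the boundary of the wedge-of-spheres region.

The main difficulty is deterministic. The cost of a subcomplex is a weighted sum of all its face numbers, so one must find the cheapest complex with torsion for every choice of weights, over all primes and all numbers of vertices. We prove that a single complex is optimal in every case. The closest results we know concern edges of normal pseudomanifolds, where suspensions of the projective plane give the first nonspherical examples as the invariant $g_2$ increases; see Zheng \cite{Zh} and Basak and Swartz \cite{BS}. Newman \cite{Ne} studied the number of vertices needed for a prescribed torsion group. Our extremal complex is also Alexander dual to the $5$-cycle cocycle that M\'esz\'aros \cite{Mes} used in the study of random hypertrees.

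Section \ref{sec:main} contains the setup and the statements, and Section \ref{sec:proofs} contains the proofs. Three auxiliary results are proved in the Appendix. One of them is the vanishing of integral homology below the critical dimension, which we need as an input.

Two limitations should be noted. As in \cite{OS}, our existence results in dimension $m$ assume $\alpha_{m+1}>0$; the results on absence of torsion do not. Also, we identify the full homotopy type only up to the threshold and in a strip beyond it.

We write w.h.p.\ for ``with probability tending to $1$'', and $\Rightarrow$ for weak convergence. The notation $Y_n=O_P(c_n)$ means that $(Y_n/c_n)$ is tight. Homology is integral unless stated otherwise. The symbols $*$, $\vee$ and $\Sigma$ denote join, wedge and suspension. For a finite complex $K$ we put $f_K(t)=\sum_{\sigma}t^{|\sigma|}$, where the sum is over all faces, including the empty one. Inequalities between polynomials are meant coefficientwise.

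\section{Setup and main results}\label{sec:main}

Let $p_i=n^{-\alpha_i}$ with fixed $\alpha_i\in[0,\infty)$, and write $X_n=X([n],\mathbf p)$. Put
$$
\psi_j:=\sum_{i=1}^j\binom ji\alpha_i,\qquad \tau_j:=j+1-\sum_{i=1}^j\psi_i .
$$
The sequence $(\psi_j)$ is nondecreasing. We assume that there is a critical dimension $k\ge1$, that is,
$$
\psi_k<1<\psi_{k+1}.
$$
Let $\beta_{m,n}$ be the rank of $H_m(X_n)$, and let $T_{m,n}$ be its torsion subgroup.

The thresholds come from the following complexes. Let $M$ be the M\"obius strip on the vertex set $\Z/5$ with triangles $\{i,i+1,i+2\}$. Its boundary $\partial M$ is the $5$-cycle with edges $\{i,i+2\}$. Let $B$ be a simplex on $m\ge1$ further vertices, let $\partial B$ be the complex of its proper faces, and set
$$
W_m:=(\partial B*M)\cup(B*\partial M).
$$
Thus $W_1$ is the six-vertex projective plane, and $W_m$ is an iterated one-point suspension of it. Contracting the cone $B*\partial M$ shows that $W_m\simeq\Sigma^{m-1}\RP$, so $H_m(W_m)=\Z/2$. The face polynomial of $W_m$ is
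\begin{equation}\label{e:w}
w_m(t)=(1+t)^m(1+5t+10t^2+5t^3)-5t^{m+2}(1+t).
\end{equation}
Let $w_{m,i}$ be the coefficient of $t^{i+1}$ in $w_m$, and define
$$
\theta_m:=m+5-\sum_{i=1}^{m+1}w_{m,i}\,\alpha_i,\qquad
\delta_m:=\min\{\alpha_{m+1},\ \psi_{m+1}-1\}.
$$
For example, $\theta_3=8-28\alpha_1-51\alpha_2-50\alpha_3-20\alpha_4$. Finally, let $N_{m,n}$ be the number of subcomplexes of $X_n$ isomorphic to $W_m$.

We begin with the homotopy type. Let $\mathcal S_n$ be the wedge of $\beta_{m,n}$ copies of $S^m$, over all $m\ge k$.

\begin{theorem}\label{t:homotopy}
Assume that $3\alpha_1+2\alpha_2<1$, which is automatic if $k\ge3$.\\
$(i)$ If $\theta_k<0$, then w.h.p.\ $X_n\simeq\mathcal S_n$.\\
$(ii)$ If $\theta_k>0$ and $\alpha_{k+1}>0$, then w.h.p.\ $X_n$ is not homotopy equivalent to any wedge of spheres.\\
$(iii)$ If $0\le\theta_k<\delta_k$, then w.h.p.
$$
X_n\simeq\mathcal S_n\vee\bigvee_{i=1}^{N_{k,n}}\Sigma^{k-1}\RP .
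$$
If $\theta_k=0$ and $\alpha_{k+1}>0$, the probability that $X_n$ is homotopy equivalent to a wedge of spheres tends to $\exp\{-1/(10\cdot k!)\}$.
\end{theorem}

\begin{remark}
Both phases have nonempty interior for every $k\ge3$. Large $\alpha_{k+1}$ gives $\theta_k<0$. For the clique complex, where $\alpha_i=0$ for $i\ge2$, we have $\theta_k=(k+5)(1-(k+4)\alpha_1/2)$. This is positive on the whole range $1/(k+1)<\alpha_1<1/k$ if $k\ge4$, and for $1/4<\alpha_1<2/7$ if $k=3$. The clique complex itself collapses to dimension $k$ \cite{Ma}, so by simple connectivity and Proposition \ref{p:vanish} it is a wedge of $k$-spheres. In these ranges, an arbitrarily small $\alpha_{k+1}>0$ therefore destroys the wedge-of-spheres property. This also shows that the assumption $\alpha_{k+1}>0$ cannot be dropped from $(ii)$.
\end{remark}

The second theorem describes the torsion in every dimension $m\ge k$. Below $k$, all reduced homology vanishes w.h.p., by Proposition \ref{p:vanish}.

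\begin{theorem}\label{t:torsion}
Let $m\ge k$.\\
$(i)$ If $\theta_m<0$, then w.h.p.\ $T_{m,n}=0$. This is always the case if $k\le2$.\\
$(ii)$ If $\theta_m=0$ and $\alpha_{m+1}>0$, then w.h.p.\ $T_{m,n}\cong(\Z/2)^{N_{m,n}}$, and
$$
N_{m,n}\Rightarrow\operatorname{Poisson}\Big(\frac1{10\cdot m!}\Big).
$$
$(iii)$ If $\theta_m>0$ and $\alpha_{m+1}>0$, then $T_{m,n}\cong(\Z/2)^{R_n}\oplus G_n$, where
$$
\frac{R_n}{n^{\theta_m}}\to\frac1{10\cdot m!}\ \text{ in probability},\qquad
\log|G_n|=O_P(n^{\theta_m-\delta_m}).
$$
\end{theorem}

Both theorems depend on the following extremal result. It assumes no manifold or pseudomanifold structure.

\begin{theorem}\label{t:LBT}
Let $m\ge1$, and let $Y$ be a finite simplicial complex with torsion in $H_m(Y)$. Then
$$
f_Y(t)\ge w_m(t).
$$
In particular, $Y$ has at least $5m+5$ faces of dimension $m+1$. If it has exactly $5m+5$, then they generate a copy of $W_m$.
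\end{theorem}

\section{Proofs}\label{sec:proofs}

We start with Theorem \ref{t:LBT}, since its proof supplies the estimates for the other two theorems. The idea is to represent the facets of a minimal complex with torsion by points, whose Hilbert function bounds all face numbers from below. If some vertex link has no rational top cycle, we use induction. Otherwise the cycles in the links force the Hilbert function to grow quickly at its last step, and Macaulay's theorem carries this growth back to low degrees.

\subsection{Preliminaries}

A \emph{$d$-family} $K$ is a finite set of $d$-element sets, called \emph{facets}. We identify it with the complex it generates, but $|K|$ always denotes the number of facets. Faces with $d-1$ vertices are \emph{ridges}, and a \emph{cycle} of $K$ means a cycle of top dimension. If $K$ has $v=d+a$ vertices, we call $a$ its \emph{excess}. For a vertex $u$, let $K_u$ be the family of facets containing $u$, and let $K^u$ be the family of facets avoiding $u$.

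The family is \emph{strongly connected} if it has a \emph{connected ordering}, in which every facet after the first shares a ridge with an earlier one. Exactly $a$ of these later facets bring a new vertex. Hence
\begin{equation}\label{e:tree}
f_K(t)\ge(1+t)^d+a\,t(1+t)^{d-1}.
\end{equation}

\begin{definition}
A $d$-family is a \emph{circuit} over a field if it supports a nonzero cycle over that field and no proper subfamily does. A \emph{torsion circuit} is a circuit over $\F_\ell$, for some prime $\ell$, that supports no nonzero rational cycle.
\end{definition}

The torsion subgroup of $H_m(Y)$ equals that of the cokernel of $\partial_{m+1}$. It has an element of order $\ell$ exactly when $\partial_{m+1}$ has smaller rank over $\F_\ell$ than over $\Q$. In that case some rationally independent set of columns is dependent over $\F_\ell$, so $Y$ contains a torsion circuit with $d=m+2$. Conversely, a torsion circuit $K$ has torsion in $H_{d-2}(K)$. The complex $W_m$ is a torsion circuit with $\ell=2$.

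\begin{lemma}\label{l:circuit}
Let $K$ be a circuit of excess $a$, with $d\ge2$, and let $u$ be a vertex.\\
$(i)$ Every ridge lies in at least two facets. The families $K$ and $K^u$ are strongly connected, and $K$ is a subcomplex of $u*K^u$. In particular, $K^u$ has excess $a-1$.\\
$(ii)$ If $a\le2$, then $K$ is a sphere.\\
$(iii)$ If $K$ is a torsion circuit, then $d\ge3$, $a\ge3$ and $|K^u|\ge a+2$. If moreover $a=3$, then every two vertices of $K$ form an edge.
\end{lemma}

\begin{proof}
Let $z$ be a cycle with support $K$, and let $c$ be its restriction to $K^u$.

$(i)$ The claim about ridges and the strong connectivity of $K$ are immediate. The cycle $z-\partial(u*c)$ is supported on facets containing $u$, so it is zero. Hence $K\subset u*K^u$. Suppose that $c=c'+c''$, where the supports are nonempty and share no ridge. Then $\partial c'$ is supported within the support of $\partial c$. So $\partial(u*c')$ is a nonzero cycle on a proper subfamily of $K$, which is impossible.

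$(ii)$ Regard $K$ as a family on $d+2$ vertices, one of which may be unused. Taking complements identifies cycles with $1$-cocycles of the full simplex. These are coboundaries, and their minimal supports are the complete bipartite graphs. Thus $K=\partial A*\partial A'$ for a partition $A\cup A'$ of the $d+2$ vertices.

$(iii)$ Boundary matrices with $d\le2$ are totally unimodular, so $d\ge3$. The complex $K$ cannot lie in a triangulated $d$-sphere. Indeed, Alexander duality would make $H^{d-1}(K)$ free, and then $H_{d-2}(K)$ would be torsion-free. If $a\le2$, then $K$ lies in the boundary of a simplex on $d+2$ vertices. If $a=3$ and $\{w,w'\}$ is not an edge, then $K$ lies in the suspension, with poles $w,w'$, of the boundary of the simplex on the other $d+1$ vertices. Both are $d$-spheres, so both cases are excluded.

Finally, suppose that $|K^u|\le a+1$. By Lemma \ref{l:TU} in the Appendix, the boundary matrix of $K^u$ is totally unimodular. Its rows indexed by ridges outside the link of $u$ annihilate $c$ modulo $\ell$. Hence they annihilate a nonzero rational chain $c'$. Then $\partial(u*c')$ is a nonzero rational cycle of $K$, a contradiction.
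\end{proof}

We also use the theorems of Macaulay and Green \cite[Section 4.2]{BH}. Let $A$ be a standard graded algebra over $\R$, and write
$$
\dim A_j=\binom{c_j}{j}+\dots+\binom{c_i}{i},\qquad c_j>\dots>c_i\ge i\ge1.
$$
For generic $\lambda\in A_1$, these theorems state, respectively, that
\begin{equation}\label{e:MG}
\dim A_{j+1}\le\sum_{l=i}^j\binom{c_l+1}{l+1},\qquad
\dim(A/\lambda A)_j\le\sum_{l=i}^j\binom{c_l-1}{l}.
\end{equation}

\subsection{Representing facets by points}

Let $K$ be a $d$-family of excess $a$ with vertex set $V$. Choose generic vectors $\xi_u\in\R^d$, $u\in V$, let $b$ be the last standard basis vector, and put
$$
E:=\Big\{x\in\R^V:\ \sum_{u\in V}x_u\xi_u=b\Big\}.
$$
This is a generic affine subspace of dimension $a$, so the hyperplanes $\Pi_u=\{x_u=0\}$ form a generic arrangement in $E$. For each facet $\sigma$ there is a unique point $P_\sigma\in E$ with support exactly $\sigma$. We write $x_\tau=\prod_{u\in\tau}x_u$.

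For $L\subset K$, let $U_j(L)$ be the space of functions $\sigma\mapsto g(P_\sigma)$ on $L$, where $g$ is a polynomial of degree at most $j$. Put $\phi_L(j)=\dim U_j(L)$. We need four elementary properties.

\begin{itemize}
\item[(P1)] Adding to $L$ a facet with a new vertex $w$ increases $\phi_L(j)$ by one for every $j\ge1$, as the function $x_w$ shows. Hence a strongly connected $L$ of excess $a'$ has $\phi_L(1)=a'+1$. Its points span the intersection of the $\Pi_w$ with $w$ not a vertex of $L$.
\item[(P2)] The function $\phi_L$ increases strictly until it reaches $|L|$. Indeed, $U_j=U_{j+1}$ implies $U_j=U_i$ for all $i>j$.
\item[(P3)] We have $\phi_L(j)\ge\phi_{L^u}(j)+\phi_{L_u}(j-1)$. Indeed, the kernel of the restriction $U_j(L)\to U_j(L^u)$ contains $x_uU_{j-1}(L)$.
\item[(P4)] For a $(d-1)$-family $L$ we have $\phi_{u*L}=\phi_L$. To see this, drop the coordinate $x_u$ and project the vectors to $\R^d/\R\xi_u$.
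\end{itemize}

Let $A=\bigoplus_jU_j(K)/U_{j-1}(K)$. This is a standard graded algebra, and
$$
h_j:=\dim A_j=\phi_K(j)-\phi_K(j-1).
$$
Lemma \ref{l:faces} in the Appendix shows that $\phi_K(d)=|K|$ and that
\begin{equation}\label{e:faces}
f_K(t)\ge\sum_{j=0}^dh_j\,t^j(1+t)^{d-j}
=\sum_{j=0}^{d-1}\phi_K(j)\,t^j(1+t)^{d-1-j}+|K|\,t^d .
\end{equation}

Next we relate these spaces to cycles, by a pairing familiar from the theory of stresses \cite{Lee}. Orient the faces. For a real chain $y$ on the facets and a polynomial $g$, put
$$
\langle y,g\rangle:=\sum_{\sigma\in K}\frac{y(\sigma)\,g(P_\sigma)}{x_\sigma(P_\sigma)\det\xi_\sigma},
$$
where $\xi_\sigma$ is the matrix with columns $\xi_u$, $u\in\sigma$. Call $y$ a \emph{local cycle} at a face $\rho$ if it is supported on facets containing $\rho$ and $\partial y$ vanishes on all ridges containing $\rho$. Local cycles at $\rho$ correspond to cycles of the link of $\rho$.

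\begin{lemma}\label{l:pairing}
$(i)$ If $y$ is a local cycle at $\rho$ and $\deg g\le d-1-|\rho|$, then $\langle y,x_\rho g\rangle=0$.\\
$(ii)$ If $K$ has no nonzero real cycle, then $\phi_K(d-1)=|K|$.\\
$(iii)$ If $K$ has no nonzero real cycle, but every vertex link has one, then $h_{d-1}\ge d+a$.
\end{lemma}

\begin{proof}
For a facet $\sigma=\tau\cup\{u\}$, Cramer's rule gives $x_u(P_\sigma)\det(\xi_u,\xi_\tau)=\det(b,\xi_\tau)$. Hence, for every ridge $\tau$,
\begin{equation}\label{e:pair}
\langle y,x_\tau\rangle=\frac{(\partial y)(\tau)}{\det(b,\xi_\tau)}.
\end{equation}
So a chain that annihilates $U_{d-1}(K)$ is a cycle. This proves $(ii)$.

For $(i)$, take a monomial of degree at most $d-1$ with support $\tau$. It vanishes at all the points unless $\tau$ is a face. The vectors $b$ and $\xi_u$, $u\in\tau$, are independent. Therefore, on $E$, each of the functions $1$ and $x_u$, $u\in\tau$, is a linear combination of the $x_w$ with $w\notin\tau$. Substituting such a combination for a repeated factor, or for $1$ if the degree is below $d-1$, enlarges the support. By repeating this we write $x_\rho g$ as a combination of the $x_\tau$ for ridges $\tau\supset\rho$. Now apply \eqref{e:pair}.

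For $(iii)$, choose a nonzero local cycle $y_u$ at every vertex $u$. By $(i)$, the $d+a$ chains $\sigma\mapsto x_u(P_\sigma)y_u(\sigma)$ annihilate $U_{d-2}(K)$. By $(ii)$, it suffices to show that they are linearly independent. Suppose that
$$
\sum_{u\in\sigma}c_u\,x_u(P_\sigma)\,y_u(\sigma)=0\qquad\text{for every facet }\sigma.
$$
Let $\mu_\sigma$ be the linear functional on $\R^d$ with $\mu_\sigma(\xi_u)=c_uy_u(\sigma)$ for $u\in\sigma$. The displayed equation says that $\mu_\sigma(b)=0$. Regard $\mu$ as a vector-valued chain. For a ridge $\tau$, the functional $(\partial\mu)(\tau)$ vanishes at $b$. Its value at $\xi_u$, $u\in\tau$, is $c_u(\partial y_u)(\tau)=0$. These $d$ vectors form a basis, so $\partial\mu=0$. Since $K$ has no nonzero cycle, $\mu=0$. Thus every $c_u$ is zero.
\end{proof}

\subsection{Proof of Theorem \ref{t:LBT}}

\begin{proposition}\label{p:hilbert}
Every torsion circuit $K$ of excess $a$ satisfies
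\begin{equation}\label{e:hilbert}
\phi_K(j)\ge5j+a-3,\qquad 2\le j\le d-1.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $d$. Let $z$ be a cycle over $\F_\ell$ with support $K$. It induces a cycle with full support on every link.

\medskip
\noindent\textit{\underline{Case I}: the link of some vertex $u$ has no nonzero rational cycle.}

This link contains a torsion circuit $L$, of excess $a'\ge3$, and so $d\ge4$. By strong connectivity, we can add to $u*L$ facets of $K$ that bring the remaining $a-a'$ vertices one at a time. By (P1), (P4) and induction,
$$
\phi_K(2)\ge\phi_L(2)+a-a'\ge a+7.
$$
By Lemma \ref{l:circuit}, $\phi_{K^u}(1)=a$ and $|K^u|\ge a+2$. So (P2) gives $\phi_{K^u}(j)\ge a+2$ for $j\ge3$. For $3\le j\le d-1$, (P3) now yields
$$
\phi_K(j)\ge a+2+\phi_L(j-1)\ge a+2+5(j-1),
$$
which is \eqref{e:hilbert}.

\medskip
\noindent\textit{\underline{Case II}: every vertex link has a nonzero rational cycle.}

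We have $h_0=1$ and $h_1=a$, and Lemma \ref{l:pairing} gives $h_{d-1}\ge d+3$. For $d=3$ this proves \eqref{e:hilbert}, so let $d\ge4$. For $j\ge3$, Macaulay's bound shows that $h_j\le j+3$ implies $h_{j+1}\le j+4$. Therefore
\begin{equation}\label{e:growth}
h_j\ge j+4\ge7,\qquad 3\le j\le d-1.
\end{equation}
It remains to prove that $h_2\ge6$. Macaulay's bound gives $h_3\le5$ if $h_2\le4$, and $h_3\le7$ if $h_2=5$. So we only have to rule out $h_2=5$, $h_3=7$. Assume that these equalities hold.

\smallskip
\noindent\textit{Suppose first that $a\ge4$.} Let $\lambda\in A_1$ be generic. Since $7=\binom43+\binom32$, Green's bound gives $\dim(A/\lambda A)_3\le2$. As $h_3-h_2=2$, equality holds and multiplication by $\lambda$ is injective on $A_2$. Macaulay's bound for $A/\lambda A$ then gives $\dim(A/\lambda A)_2\ge2$, so $\dim\lambda A_1\le3<a$. Choose a nonzero $g\in A_1$ with $\lambda g=0$. Injectivity on $A_2$ implies $gA_1=0$.

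Thus $g$ is represented by a nonconstant function on $K$ whose multiplication preserves $U_1(K)$. The indicator $\chi$ of a nonempty level set of this function is a polynomial in it. So $\chi$ is nonconstant and $\chi U_1(K)\subset U_1(K)$. Consequently, multiplying the coefficients of an affine dependence among the points $P_\sigma$ by $\chi$ gives another affine dependence.

Let $\rho$ be a face with $d-2$ vertices, and consider a simple closed path in its link, which is a graph. By Lemma \ref{l:pairing}$(i)$, the corresponding points satisfy an affine dependence with all coefficients nonzero. Every proper subset of them corresponds to a forest, and is affinely independent by (P1). Hence $\chi$ is constant along the path. The cycle induced by $z$ on this graph is a combination of simple closed paths, so it remains a cycle after multiplication by $\chi$. Since $\rho$ was arbitrary, $\chi z$ is a nonzero cycle on a proper subfamily of $K$. This is a contradiction.

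\smallskip
\noindent\textit{Suppose now that $a=3$}, and put $v=d+3\ge7$. By \eqref{e:growth},
$$
|K|\ge9+\sum_{i=7}^{v}i=\frac{v(v+1)}2-12>\frac{v(v-1)}3 .
$$
Each facet avoids three vertices, so $|K^u|\ge v$ for some $u$. Let $\Gamma_u$ be the graph on $V\setminus\{u\}$ whose edges are the complements, in this set, of the facets of $K^u$. It has $v-1$ vertices and at least $v$ edges, so some vertex $w$ has degree at least $3$. This degree is at most $v-3$, since otherwise $K$ would contain the boundary of the simplex $V\setminus\{u,w\}$. So at least three edges of $\Gamma_u$ avoid $w$.

The edges avoiding $w$ have no common vertex $w'$. Otherwise $\{w,w'\}$ would not be a face of $u*K^u$, contrary to Lemma \ref{l:circuit}. We can therefore choose three of them with no common vertex. The corresponding points are not collinear. Indeed, if a vertex $w''$ lies in exactly two of the three edges, then $x_{w''}$ vanishes at exactly two of the points. If the edges are disjoint, then the points are generic in the plane $\Pi_u$. Applying (P3) to $K^u$ and $w$, we get
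\begin{equation}\label{e:six}
\phi_{K^u}(2)\ge3+3=6.
\end{equation}

The points of $K_u$ are not coplanar. To see this, note that $K_u$ is a union of cones $u*L$ over circuits $L$ of the link over $\F_\ell$. By (P1), the points of each such cone span a flat of the arrangement of dimension at least one. Two distinct lines of a generic arrangement in $\R^3$ are skew unless they lie in a common plane of the arrangement. So if the points of $K_u$ were coplanar, they would lie in some $\Pi_{w'}$. Then $\{u,w'\}$ would not be an edge, contrary to Lemma \ref{l:circuit}.

Hence $\phi_{K_u}(1)=4$. By \eqref{e:six} and (P3), $\phi_K(2)\ge10$. This contradicts $\phi_K(2)=1+3+5$.
\end{proof}

\begin{proposition}\label{p:LBT}
Let $K$ be a torsion circuit with $d=m+2$ and excess $a$. Then
\begin{equation}\label{e:LBT}
f_K(t)\ge w_m(t)+(a-3)\,t(1+t)^{m+1}.
\end{equation}
If $|K|=5m+5$, then $K\cong W_m$.
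\end{proposition}

\begin{proof}
By \eqref{e:w},
\begin{equation}\label{e:rec}
w_{m+1}=(1+t)\big(w_m+5t^{m+2}\big).
\end{equation}
Induction on $m$ then gives
$$
w_m=(1+t)^{d-1}+4t(1+t)^{d-2}+\sum_{j=2}^{d-1}5j\,t^j(1+t)^{d-1-j}+5(d-1)t^d.
$$
We also have $\sum_{j=1}^{d-1}t^j(1+t)^{d-1-j}+t^d=t(1+t)^{d-1}$. Since $\phi_K(1)=4+(a-3)$ and $|K|=\phi_K(d-1)$, inequality \eqref{e:LBT} follows from \eqref{e:faces} and \eqref{e:hilbert}.

Suppose that $|K|=5(d-1)$. Then $a=3$ by \eqref{e:LBT}. We use induction on $d$. If $d=3$, there are $6$ vertices, $15$ edges and $10$ triangles. Every edge therefore lies in exactly two triangles, and every vertex link is a $5$-cycle. So $K$ is a closed surface of Euler characteristic $1$, and it is the unique six-vertex projective plane.

Let $d\ge4$. In Case II above we would have $|K|\ge10+7(d-3)>5(d-1)$, so Case I holds. Since $|K^u|\ge5$ and $|L|\ge5(d-2)$, both are equalities, and the link of $u$ is $L\cong W_{m-1}$. In particular, $\ell=2$. Define the graph $\Gamma_u$ as above. It has five edges, and it determines $K$ through the formula $z=\partial(u*c)$. The facets of the link are the complements of the triples that contain an odd number of edges of $\Gamma_u$. The complex $W_m$, with $u\in B$, is the case in which the five edges form a $5$-cycle.

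Since $L\cong W_{m-1}$, there is a $5$-cycle $\Gamma'$ on $V\setminus\{u\}$ with the same odd triples as $\Gamma_u$. The symmetric difference $C$ of the two graphs has an even number of edges in every triple. So it is a cut in the complete graph on $d+2\ge6$ vertices. Moreover, $|C|=2|C\cap\Gamma'|$ and $|C\cap\Gamma'|\in\{0,2,4\}$. If $C$ is empty, we are done. Otherwise $|C|\ge5$, so $|C|=8$ and $|C\cap\Gamma'|=4$. Neither side of the cut can then be a single vertex. Hence $d+2=6$, and one side consists of two nonadjacent vertices of $\Gamma'$. Say $\Gamma'=(1,2,3,4,5)$, the sixth vertex is $0$, and this side is $\{1,3\}$. Then $\Gamma_u$ is the $5$-cycle $(0,1,4,5,3)$. In either case $K\cong W_m$.
\end{proof}

A complex with torsion in $H_m$ contains a torsion circuit with $d=m+2$. So Theorem \ref{t:LBT} follows from Proposition \ref{p:LBT}.

\subsection{Proof of Theorem \ref{t:torsion}}

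For a polynomial $g=\sum_sg_st^s$, put $e(g)=g_1-\sum_{i\ge1}\alpha_ig_{i+1}$. We call $e(K):=e(f_K)$ the \emph{exponent} of a complex $K$. The expected number of copies of $K$ in $X_n$ is asymptotic to $n^{e(K)}/|\operatorname{Aut}K|$. A $j$-simplex has exponent $\tau_j$, and $e(W_m)=\theta_m$. If $f_K\ge g+r\,t(1+t)^j$ and the linear coefficients of the two sides agree, then
\begin{equation}\label{e:mono}
e(K)\le e(g)-r(\psi_j-1).
\end{equation}
Together with \eqref{e:rec}, this gives
\begin{equation}\label{e:decr}
\theta_{m+1}\le\theta_m-(\psi_{m+1}-1)<\theta_m,\qquad m\ge k.
\end{equation}
We also have
\begin{align*}
\theta_1&=6-15\alpha_1-10\alpha_2\le6(1-\psi_2),\\
\theta_2&=7-21\alpha_1-30\alpha_2-15\alpha_3\le7(1-\psi_3).
\end{align*}
Hence $\theta_m<0$ for all $m\ge k$ if $k\le2$.

As in \cite{Fo,OS}, only finitely many complexes need to be considered. Since $\tau_j\to-\infty$, the dimension of $X_n$ is w.h.p.\ bounded by a constant. Let $d\ge k+2$. A strongly connected $d$-family of excess at least $a$ contains one of excess exactly $a$. By \eqref{e:tree}, the latter has exponent at most $d-a(\psi_{d-1}-1)$, which is negative for large $a$. So there is a constant $D$ for which the following holds w.h.p.:
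\begin{equation}\label{e:bounded}
\begin{gathered}
\text{for all $d\ge k+2$, every strongly connected $d$-family in $X_n$}\\
\text{has at most $D$ vertices.}
\end{gathered}
\end{equation}

By \eqref{e:LBT} and \eqref{e:mono}, every torsion circuit with $d=m+2$ has exponent at most $\theta_m$. Part $(i)$ now follows from \eqref{e:bounded} and Markov's inequality.

For the rest of this subsection, assume that $\theta_m\ge0$ and $\alpha_{m+1}>0$. Then $m\ge k\ge3$ and $\delta_m>0$.

\begin{lemma}\label{l:balanced}
Every proper subcomplex of $W_m$ with at least one vertex has positive exponent.
\end{lemma}

\begin{proof}
A proper subcomplex containing all the vertices misses a facet, so its exponent is at least $\theta_m+\alpha_{m+1}$. It remains to consider induced subcomplexes. Let $e(s,J)$ be the exponent of the subcomplex induced by $s$ vertices of $B$ and a set $J\subset\Z/5$. It is concave in $s$, because $W_m$ is symmetric in the vertices of $B$ and the link of the added vertex grows with $s$.

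The complex induced by $J$ has at most $2|J|$ edges, at most $|J|$ triangles, and no larger faces. So $e(0,J)\ge|J|(1-2\alpha_1-\alpha_2)$. This is positive for $J\ne\emptyset$, since $\psi_3<1$.

Let $s=m$ and $\emptyset\ne J\ne\Z/5$. Add the missing vertices one at a time along the cycle $\partial M$. Each of them completes a facet of $B*\partial M$, and so lowers the exponent by at least $\psi_{m+1}-1$. Hence $e(m,J)>\theta_m\ge0$. For $|J|=1$ this says that $\tau_m>0$. Since $(\tau_j)$ is concave and $\tau_0=1$, we also get $e(m,\emptyset)=\tau_{m-1}>0$. Concavity in $s$ now shows that $e(s,J)>0$ unless $(s,J)$ is $(0,\emptyset)$ or $(m,\Z/5)$.
\end{proof}

A vertex of $B$ is avoided by $5$ facets of $W_m$, and every other vertex by $2m+3$. So the automorphisms preserve $B$ and $M$, and $|\operatorname{Aut}W_m|=10\cdot m!$. Therefore
$$
\E[N_{m,n}]\sim\frac{n^{\theta_m}}{10\cdot m!}.
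$$

Suppose that $\theta_m>0$. Sorting pairs of copies by their intersection gives
$$
\frac{\operatorname{Var}(N_{m,n})}{(\E[N_{m,n}])^2}=O\Big(\sum_{K'}n^{-e(K')}\Big),
$$
where $K'$ runs over the subcomplexes of $W_m$ with at least one vertex. By Lemma \ref{l:balanced}, this tends to zero. Thus $N_{m,n}/n^{\theta_m}\to1/(10\cdot m!)$ in probability.

Suppose that $\theta_m=0$. Vertex-disjoint $r$-tuples of copies contribute $(10\cdot m!)^{-r}+o(1)$ to the $r$th factorial moment of $N_{m,n}$. Order any other $r$-tuple of distinct copies so that the first two share a vertex, and add the copies in turn. A copy that meets the previous union in $K'$ changes the exponent by $-e(K')$. By Lemma \ref{l:balanced}, this change is never positive, and it is negative at the second step. So these tuples contribute $o(1)$, and $N_{m,n}\Rightarrow\operatorname{Poisson}(1/(10\cdot m!))$.

It remains to pass from $N_{m,n}$ to $T_{m,n}$. Split the $(m+1)$-dimensional faces of $X_n$ into maximal strongly connected families $C$, which we call components. Distinct components share no ridge, so $\partial_{m+1}$ is block diagonal, and
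$$
T_{m,n}\cong\bigoplus_C\operatorname{Tors}H_m(C).
$$
Let $R_n$ be the number of components isomorphic to $W_m$. Call any other component \emph{exceptional} if it contains a torsion circuit, and let $G_n$ be the sum of the torsion groups of the exceptional components. Then $T_{m,n}\cong(\Z/2)^{R_n}\oplus G_n$.

An exceptional component contains either a torsion circuit not isomorphic to $W_m$, or a copy of $W_m$ together with one more facet sharing a ridge with it. Apply \eqref{e:mono} to this subcomplex, using Proposition \ref{p:LBT} in the first case. If it has more than $m+5$ vertices, its exponent is at most $\theta_m-(\psi_{m+1}-1)$. If it has $m+5$ vertices, then it has more than $5m+5$ facets, and its exponent is at most $\theta_m-\alpha_{m+1}$. By \eqref{e:bounded} and Markov's inequality, there are $O_P(n^{\theta_m-\delta_m})$ exceptional components, and w.h.p.\ they all have bounded size. Consequently,
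\begin{equation}\label{e:error}
\log|G_n|=O_P(n^{\theta_m-\delta_m}),\qquad
N_{m,n}-R_n=O_P(n^{\theta_m-\delta_m}).
\end{equation}
If $\theta_m<\delta_m$, both quantities vanish w.h.p. This proves $(ii)$ and $(iii)$. \qed

\subsection{Proof of Theorem \ref{t:homotopy}}

Free homology does not by itself make a space a wedge of spheres. The next lemma shows that every circuit that could cause a further obstruction is more expensive than $W_k$.

\begin{lemma}\label{l:higher}
Let $K$ be a circuit over $\Q$ with $d\ge k+3$ and excess $a\ge3$. Then $e(K)\le\theta_k-(\psi_{k+1}-1)$.
\end{lemma}

\begin{proof}
Suppose that for every vertex $u$ the points of $K_u$ lie on a line. Two adjacent vertices lie in a common ridge, and hence in two common facets, so their lines coincide. Then all points of $K$ are collinear, contrary to $\phi_K(1)=a+1$. Thus $\phi_{K_u}(1)\ge3$ for some $u$. Since $\phi_{K^u}(1)=a$, (P3) gives $\phi_K(2)\ge a+3$, that is, $h_2\ge2$. By \eqref{e:faces},
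$$
f_K\ge g_{d,a}:=(1+t)^d+a\,t(1+t)^{d-1}+2t^2(1+t)^{d-2}.
$$
By \eqref{e:w},
$$
g_{k+3,3}=(1+t)^k(1+6t+11t^2+6t^3)\ge w_k+t(1+t)^{k+1}.
$$
Increasing $d$ or $a$ by one adds at least $t(1+t)^{k+1}$ to $g_{d,a}$. So $f_K\ge w_k+(d+a-k-5)\,t(1+t)^{k+1}$, and \eqref{e:mono} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:homotopy}]
Part $(ii)$ follows from Theorem \ref{t:torsion}$(iii)$. Since $\delta_k\ge0$, we can treat $(i)$ and $(iii)$ together by assuming $\theta_k<\delta_k$. All statements about $X_n$ below hold w.h.p.

The assumption $3\alpha_1+2\alpha_2<1$ implies $k\ge2$. Costa and Farber \cite{CF1} proved that $X_n$ is simply connected under this assumption. By Proposition \ref{p:vanish}, it is then $(k-1)$-connected. The Hurewicz map of such a space is an isomorphism in degree $k$ and a surjection in degree $k+1$ \cite[Section 4.2]{Ha}.

By \eqref{e:bounded} and Lemma \ref{l:higher}, every rational circuit in $X_n$ with $d\ge k+3$ has excess at most $2$. It is therefore a sphere, by Lemma \ref{l:circuit}$(ii)$. The support of a nonzero integral cycle of dimension at least $k+2$ contains such a sphere. Subtracting an integer multiple of its fundamental cycle makes the support smaller. By induction, the Hurewicz map is surjective in all degrees at least $k+2$ as well.

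By \eqref{e:decr}, $\theta_m<0$ for $m>k$, so $H_m(X_n)$ is free for these $m$. By Theorem \ref{t:torsion}$(i)$ and \eqref{e:error}, $T_{k,n}\cong(\Z/2)^{N_{k,n}}$, where $N_{k,n}=0$ if $\theta_k<0$. Represent a basis of the free part of the homology by maps from spheres. Each basis element of $T_{k,n}$ has order two in $\pi_k(X_n)$, so it extends to a map from $S^k\cup_2e^{k+1}\simeq\Sigma^{k-1}\RP$. The wedge of all these maps induces an isomorphism on homology between simply connected complexes. By Whitehead's theorem, it is a homotopy equivalence.

In particular, $X_n$ is homotopy equivalent to a wedge of spheres exactly when $N_{k,n}=0$. The last claim of $(iii)$ now follows from the Poisson limit.
\end{proof}

\section{Appendix}

\begin{lemma}\label{l:TU}
If $K$ is a strongly connected $d$-family of excess $a$ with $|K|\le a+2$, then its boundary matrix is totally unimodular.
\end{lemma}

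\begin{proof}
Take a counterexample with as few facets as possible; clearly $|K|\ge2$. Suppose that some facet shares only one ridge with the other facets. Removing it preserves the hypotheses. Restoring it adds a column with one nonzero entry, and then rows with one nonzero entry each. These operations preserve total unimodularity. So every facet shares at least two ridges with the others. In particular, every vertex lies in at least two facets.

Let $\sigma$ be the last facet in a connected ordering, and let $L=K\setminus\{\sigma\}$. The facet $\sigma$ brings no new vertex. As $|K|\le a+2$, every other facet after the first does. Join each of these facets to an earlier one with which it shares a ridge. This gives a tree on $L$ in which the facets containing any given vertex form a subtree. By the Helly property of subtrees, every clique in the graph of $L$ is a face of $L$.

Let $\sigma\setminus\{x\}$ and $\sigma\setminus\{y\}$ be two ridges that $\sigma$ shares with $L$. Since $\sigma\notin L$, the pair $\{x,y\}$ is not an edge of $L$, and it is the only such pair in $\sigma$. Each leaf of the tree has a vertex lying in no other facet of $L$, and this vertex must lie in $\sigma$. Such vertices from different leaves are nonadjacent in $L$. Hence the tree is a path, whose ends are the unique facets of $L$ containing $x$ and $y$. Both ends contain $\rho=\sigma\setminus\{x,y\}$, so every facet does.

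Thus $K$ is the join of $\rho$ with a graph. Up to signs, its boundary matrix is the oriented incidence matrix of that graph, together with rows having one nonzero entry. It is totally unimodular, a contradiction.
\end{proof}

The next argument is in the spirit of symmetric algebraic shifting and iterated Betti numbers \cite{BNT}.

\begin{lemma}\label{l:faces}
For every $d$-family $K$, we have $\phi_K(d)=|K|$, and \eqref{e:faces} holds.
\end{lemma}

\begin{proof}
Let $Q_0$ be the Stanley--Reisner ring of $K$ over $\R$. Its Hilbert series is $f_K(s/(1-s))$. By Hochster's formula, its local cohomology modules $H^l_{\mathfrak m}(Q_0)$ vanish in positive degrees \cite[Chapter 5]{BH}. Let $\lambda_1,\dots,\lambda_d$ be the coordinates of $\sum_ux_u\xi_u$. These are generic linear forms. Define recursively
$$
J_i=H^0_{\mathfrak m}(Q_i),\qquad Q_i'=Q_i/J_i,\qquad Q_{i+1}=Q_i'/\lambda_{i+1}Q_i'.
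$$
By genericity, $\lambda_{i+1}$ is a nonzerodivisor on $Q_i'$ for $i<d$. The ring $Q_d$ has finite length, so $J_d=Q_d$. Therefore
\begin{equation}\label{e:series}
f_K\Big(\frac s{1-s}\Big)=\sum_{i=0}^d\frac{\sum_j\dim(J_i)_j\,s^j}{(1-s)^i}.
\end{equation}

We claim that all local cohomology of $Q_i$ vanishes in degrees above $i$. This is true for $i=0$. If it is true for $Q_i$, then it is true for $Q_i'$, and the exact sequence
$$
H^l_{\mathfrak m}(Q_i')\to H^l_{\mathfrak m}(Q_{i+1})\to H^{l+1}_{\mathfrak m}(Q_i')(-1)
$$
gives the claim for $i+1$. In particular, $(J_i)_j=0$ for $j>i$. Substituting $s=t/(1+t)$ in \eqref{e:series}, we obtain
$$
f_K(t)=\sum_{i=0}^d\sum_{j=0}^i\dim(J_i)_j\;t^j(1+t)^{i-j}.
$$
Every term is a polynomial with nonnegative coefficients.

The subspace $\lambda_1=\dots=\lambda_{d-1}=0$ meets $\operatorname{Proj}Q_0$ transversally, at the smooth points $[P_\sigma]$. So $Q_{d-1}'$ is the homogeneous coordinate ring of this set of points. Since $\lambda_d(P_\sigma)=1$, its Hilbert function is $\phi_K$. Hence $\dim(J_d)_j=h_j$. It follows that $h_j=0$ for $j>d$, so $\phi_K(d)=|K|$. Keeping only the terms with $i=d$ gives the inequality in \eqref{e:faces}. The equality there is summation by parts.
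\end{proof}

The last result is the integral form of Fowler's vanishing theorem \cite{Fo}. The passage from fields to $\Z$ follows Hoffman, Kahle and Paquette \cite{HKP}. For clique complexes, the use of links to generate homology from a subset of the vertices also appears in \cite{Meh}.

\begin{proposition}\label{p:vanish}
If $\psi_{j+1}<1$, then w.h.p.\ $\tH_j(X_n)=0$.
\end{proposition}

\begin{proof}
We enlarge the model for the purpose of induction. The ground set $V$ satisfies $cn\le|V|\le n$ for a fixed $c>0$, and singletons are open with probability $n^{-\alpha_0}$. The complex $X$ consists of the sets whose nonempty subsets are all open. We now put $\psi_s=\sum_{i=0}^s\binom si\alpha_i$. Call an event \emph{overwhelming} if it fails with probability $O(n^{-C})$ for every $C$. We prove by induction on $j\ge-1$, for all parameters, that $\tH_j(X)=0$ is overwhelming if $\psi_{j+1}<1$. For $j=-1$, this says that $X$ has a vertex when $\alpha_0<1$. Let $j\ge0$.

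For disjoint $\rho,S\subset V$, let $L(\rho,S)$ consist of the sets $\tau\subset S$ such that all subsets of $\rho\cup\tau$ meeting $\tau$ are open. This is a complex of the same kind on $S$, with exponents $\alpha_i'=\sum_l\binom{|\rho|}l\alpha_{i+l}$. By Vandermonde's identity, $\psi_s'=\psi_{s+|\rho|}$. Split $V$ into four nearly equal parts $S_0,S_1,V_1,V_2$. By induction and a union bound, it is overwhelming that
\begin{equation}\label{e:links}
\tH_i(L(\rho,S_r))=0\quad\text{for }r\in\{0,1\},\ \ \emptyset\ne\rho\subset V\setminus S_r,\ \ i\le j-|\rho|.
\end{equation}

Write $X[S]$ for the subcomplex induced by $S$. Filter the chains of the pair $(X,X[S_1])$ by the number of vertices outside $S_1$. The successive quotients are sums of augmented chain complexes of the $L(\rho,S_1)$, shifted by $|\rho|$. So \eqref{e:links} implies that $\tH_j(X[S_1])$ maps onto $\tH_j(X)$. In the same way, it maps onto $I_0:=\tH_j(X[S])$, where $S=S_0\cup S_1$.

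List the elements of $V_1$, and then those of $V_2$, as $u_1,u_2,\dots$. Let $I_t$ be the image of $I_0$ in the reduced homology of
$$
X[S]\cup\bigcup_{i\le t}X[S\cup\{u_i\}].
$$
It suffices to show that the last $I_t$ is zero.

Fix $u=u_t$, and consider the following subcomplex of $X[S]$:
$$
Y=\big\{\tau\cup\tau_0:\ \tau\in X[S_1],\ \tau_0\in L(\tau\cup\{u\},S_0)\big\}.
$$
Let $\tau\in X[S_1]$. Filtering by the number of vertices in $\tau$ and using \eqref{e:links} shows that $\tH_i(Y[\tau\cup S_0])=0$ for $i\le j-1$. Hence, by induction on $|\tau|\le j$ and starting with the empty face, we can choose chains $\gamma(\tau)$ in $Y[\tau\cup S_0]$ with
$$
\partial\gamma(\tau)=\tau-\gamma(\partial\tau).
$$
For each $j$-dimensional face $\sigma$ of $X[S_1]$, put $z_\sigma=\sigma-\gamma(\partial\sigma)$. This is a cycle in $Y[\sigma\cup S_0]$. A reduced $j$-cycle $\sum y_\sigma\sigma$ of $X[S_1]$ equals $\sum y_\sigma z_\sigma$. So the classes of the $z_\sigma$ generate $I_0$, and hence $I_{t-1}$.

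Suppose that $\rho\cup\{u\}$ is open for every $\rho\subset\sigma$. Then $u*z_\sigma$ is a chain of $X[S\cup\{u\}]$, and $z_\sigma$ vanishes in $I_t$. This event has probability $q=n^{-\psi_{j+1}}$. The states of the sets $\rho\cup\{u\}$ with $\rho\subset S_1$ were used neither to define $I_{t-1}$ nor to construct the $z_\sigma$.

Let $\mathcal G_t$ be the event that the instances of \eqref{e:links} used for $I_0$ and for $u_1,\dots,u_t$ hold. For a field $\F$, let $D_t=\dim(I_t\otimes\F)$ on $\mathcal G_t$, and $D_t=0$ otherwise. At step $t$, condition on all subsets of $S$ and of the sets $S\cup\{u_i\}$, $i<t$. Condition also on the subsets of $S\cup\{u_t\}$ that meet $S_0$. This determines $\mathcal G_t$. On this event, choose a basis of $I_{t-1}\otimes\F$ among the $z_\sigma$. Each basis element vanishes in $I_t\otimes\F$ with probability at least $q$. So the conditional expectation of $D_t$ is at most $(1-q)D_{t-1}$.

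Note that $D_t\le n^{j+1}$, and that $n^{j+1}(1-q)^{|V_r|}$ decays faster than every power of $n$, for $r=1,2$. Taking $\F=\Q$, we find that it is overwhelming that $I_{|V_1|}$ is finite. It is then a subgroup of the torsion in the $j$th homology of a complex on at most $n$ vertices. Hadamard's inequality bounds its order by $(j+2)^{n^{j+1}}$, so the order has $O(n^{j+1})$ prime divisors. Condition on the first $|V_1|$ steps, and apply the same estimate along $V_2$ with $\F=\F_\ell$, for each of these primes $\ell$. A union bound shows that it is overwhelming that the last $I_t$ is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNT} E.~Babson, I.~Novik and R.~Thomas. Symmetric iterated Betti numbers. \emph{J. Combin. Theory Ser. A}, 105, 2004.

\bibitem{BS} B.~Basak and E.~Swartz. Three-dimensional normal pseudomanifolds with relatively few edges. \emph{Adv. Math.}, 365, 2020.

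\bibitem{BH} W.~Bruns and J.~Herzog. \emph{Cohen--Macaulay Rings}. Revised edition, Cambridge University Press, 1998.

\bibitem{CF1} A.~Costa and M.~Farber. Large random simplicial complexes, I. \emph{J. Topol. Anal.}, 8, 2016.

\bibitem{CF3} A.~Costa and M.~Farber. Large random simplicial complexes, III; the critical dimension. \emph{J. Knot Theory Ramifications}, 26, 2017.

\bibitem{Fo} C.~F. Fowler. Homology of multi-parameter random simplicial complexes. \emph{Discrete Comput. Geom.}, 62, 2019.

\bibitem{Ha} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.

\bibitem{HKP} C.~Hoffman, M.~Kahle and E.~Paquette. The threshold for integer homology in random $d$-complexes. \emph{Discrete Comput. Geom.}, 57, 2017.

\bibitem{Ka09} M.~Kahle. Topology of random clique complexes. \emph{Discrete Math.}, 309, 2009.

\bibitem{Ka14} M.~Kahle. Sharp vanishing thresholds for cohomology of random flag complexes. \emph{Ann. of Math.}, 179, 2014.

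\bibitem{Ko24} J.~V. Kogan. Multi-dimensional cohomological phenomena in the lower multiparametric model. arXiv:2402.02573.

\bibitem{Ko26} J.~V. Kogan. Collapsibility in multiparametric models of random simplicial complexes. arXiv:2606.15276.

\bibitem{Lee} C.~W. Lee. P.L.-spheres, convex polytopes, and stress. \emph{Discrete Comput. Geom.}, 15, 1996.

\bibitem{LM} N.~Linial and R.~Meshulam. Homological connectivity of random $2$-complexes. \emph{Combinatorica}, 26, 2006.

\bibitem{Ma} G.~Malen. Collapsibility of random clique complexes. arXiv:1903.05055.

\bibitem{Meh} M.~Mehta. Integer homology of random flag complexes and bouquets of $3$-spheres. arXiv:2612.49161.

\bibitem{MW} R.~Meshulam and N.~Wallach. Homological connectivity of random $k$-dimensional complexes. \emph{Random Structures Algorithms}, 34, 2009.

\bibitem{Mes} A.~M\'esz\'aros. The $2$-torsion of determinantal hypertrees is not Cohen--Lenstra. arXiv:2404.02308.

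\bibitem{Ne} A.~Newman. Small simplicial complexes with prescribed torsion in homology. arXiv:1707.09271.

\bibitem{OS} T.~Owada and G.~Samorodnitsky. Limit theorems for high-dimensional Betti numbers in the multiparameter random simplicial complexes. arXiv preprint, 2023.

\bibitem{OST} T.~Owada, G.~Samorodnitsky and G.~Thoppe. Limit theorems for topological invariants of the dynamic multi-parameter simplicial complex. \emph{Stochastic Process. Appl.}, 138, 2021.

\bibitem{Zh} H.~Zheng. A characterization of homology manifolds with $g_2\le2$. \emph{J. Combin. Theory Ser. A}, 153, 2018.

\end{thebibliography}

\end{document}
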